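# A short proof of the dynamical classical-field limit of the Bose gas in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam, R. Zhu and X. Zhu proved that the time-dependent correlation functions of a Bose gas in its Gibbs state on $\mathbb T^2$ or $\mathbb T^3$ converge to those of the renormalized Hartree equation. We give a short proof of their full theorem. The asymptotic difference between the quantum and classical evolutions is a seminorm on classical observables. It satisfies a Leibniz inequality and a Duhamel inequality, and one Gronwall estimate on quadratic observables shows that it vanishes. Higher correlations then follow from an approximate Hölder inequality for Gibbs states.

## 1. Introduction

### 1.1 Setting and statement

Let $d\in\{2,3\}$, $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $h=-\Delta+m$ with $m>0$. Put $e_p=(2\pi)^{-d/2}e^{\mathrm ip\cdot x}$, $h_p=|p|^2+m$ and $u_p=\langle e_p,u\rangle$. The interaction $v=\sum_k\hat v(k)e^{\mathrm ik\cdot x}$ satisfies

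$$
\hat v(k)=\hat v(-k)\ge0,\qquad \sum_k\hat v(k)<\infty,\qquad \sup_k|k|\hat v(k)<\infty. \tag{V}
$$

**Classical system.** Let $\mu_0$ be the centered complex Gaussian measure with covariance $h^{-1}$. The renormalized density modes and the Gibbs measure are

$$
\rho_k=\sum_p\Big(\bar u_{p+k}u_p-\frac{\delta_{k0}}{h_p}\Big),\qquad
d\nu=\mathfrak Z^{-1}e^{-\frac12\sum_k\hat v(k)|\rho_k|^2}d\mu_0 .
$$

The first series converges in $L^q(\mu_0)$ for all $q<\infty$, and $\nu\le C\mu_0$. We write $L^q=L^q(\nu)$.

A *Hartree flow* is a group $(S_t)_{t\in\mathbb R}$ of measurable $\nu$-preserving maps such that, for $\nu$-almost every $u$, the Fourier coefficients of $S_tu$ are locally absolutely continuous in $t$ and solve

$$
\mathrm i\dot u_p=h_pu_p+\sum_k\hat v(k)\rho_ku_{p+k}. \tag{1}
$$

**Quantum system.** On the bosonic Fock space over $L^2(\mathbb T^d)$, with number operator $\mathcal N$, let $a_p=\sqrt\lambda\,a(e_p)$ and

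$$
c_\lambda=\sum_p\frac{\lambda}{e^{\lambda h_p}-1},\qquad
B_k=\sum_pa^*_{p+k}a_p-\delta_{k0}c_\lambda,\qquad
H=\mathrm d\Gamma(h)+\frac1{2\lambda}\sum_k\hat v(k)B_kB_{-k}.
$$

As $\lambda\to0$, $c_\lambda=O(|\log\lambda|)$ if $d=2$, and $c_\lambda=O(\lambda^{-1/2})$ if $d=3$. Set

$$
\Gamma=\frac{e^{-\lambda H}}{\operatorname{Tr}e^{-\lambda H}},\qquad
\omega(A)=\operatorname{Tr}(A\Gamma),\qquad
A(t)=e^{\mathrm itH}Ae^{-\mathrm itH}.
$$

Let $\mathcal P$ be the algebra of polynomials in finitely many of the $u_p,\bar u_p$. The Wick quantization $F^{\rm W}$ of $F\in\mathcal P$ is obtained by substituting $u_p\to a_p$ and $\bar u_p\to a_p^*$, with all creation operators on the left.

**Theorem 1.** *Assume (V), and let $S_t$ be a Hartree flow. The following hold as $\lambda\to0$.*

*(i) For all $F,G\in\mathcal P$ and $s,t\in\mathbb R$,*
$$
\omega\big(F^{\rm W}(s)^*\,G^{\rm W}(t)\big)\to\int\overline{F(S_su)}\,G(S_tu)\,d\nu(u).
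$$

*(ii) Suppose that $d=2$, or that $d=3$ and $v\in C^\infty$. Then for all $J\ge1$ and $F_1,\dots,F_J\in\mathcal P$,*
$$
\omega\big(F_1^{\rm W}(t_1)\cdots F_J^{\rm W}(t_J)\big)\to\int\prod_{j=1}^JF_j(S_{t_j}u)\,d\nu(u),
$$
*locally uniformly in $(t_1,\dots,t_J)$.*

### 1.2 Previous results

The equilibrium limit for $d=2,3$ is due to Lewin, Nam and Rougerie [LNR] and to Fröhlich, Knowles, Schlein and Sohinger [FKSS22]. The dynamical limit for $d=1$ was proved in [FKSS19].

Theorem 1 is the main theorem of Nam, Zhu and Zhu [NZZ, Theorem 2.1], and I know of no other proof of it. They assume in addition that $v\ge0$ and $\sum_k|k|\hat v(k)<\infty$. The flow in their statement comes from Bourgain [Bo] and Deng, Nahmod and Yue [DNY], and is a Hartree flow in the above sense. We use only its defining properties.

The proof in [NZZ] first establishes convergence of generators on anti-Wick observables. It then extracts positive solutions of the Liouville equation by compactness and represents them by a superposition principle. Pathwise uniqueness is proved with a calculus of measure-valued Dyson series. Wick observables are finally recovered through traces with evenly distributed Gibbs weights.

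### 1.3 What is new

1. **Direct comparison of the two dynamics.** We estimate one seminorm $D_t$. Its Leibniz inequality comes from the fact that left and right multiplications of Hilbert–Schmidt operators commute (Section 4). Anti-Wick calculus, compactness, the Liouville equation and superposition are not needed.

2. **A closed equation on quadratic polynomials.** Identity (4) and Gronwall's lemma give $D_t=0$ (Section 2). This replaces Section 6 and Appendix B of [NZZ]. There are no propagator expansions, no exceptional sets to control, and no separate treatment of the zero mode.

3. **An approximate Hölder inequality.** Lemma 6 reduces (ii) to an equilibrium bound on a single creation or annihilation operator. In three dimensions this removes both the propagation of Sobolev norms and the path-integral kernel estimates of [NZZ, Appendix C].

The argument needs only (V). It also gives the Liouville uniqueness theorem [NZZ, Theorem 2.2] as a short corollary (Section 7). It does not remove the smoothness assumption in (ii) for $d=3$.

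Three ideas are taken from [NZZ]:

- comparing $L^2(\nu)$ with the Gibbs-weighted quantum Hilbert spaces, in the spirit of [KS];
- using translated quadratic fields, for which a commutator cancels the singularity of the Green function;
- moving Gibbs weights by time averaging on the scale $\lambda$, with errors controlled by iterated commutators.

No lemma of [NZZ] is used. The truncated Gronwall argument is in the style of Yudovich [Yu]. Identity (4) is the Hartree equation for a density matrix relative to a homogeneous background, as in [LS], written in Fourier–Wigner variables, as in [EESY].

### 1.4 Results used

The one substantial input is the equilibrium theorem of [FKSS22], which involves no dynamics. It takes the place of the equilibrium theorem and the further equilibrium estimates quoted in [NZZ].

Let $a(x)=\sum_pe_p(x)a_p$. Let $g_\lambda(x-y)$ and $g(x-y)$ be the kernels of $\lambda(e^{\lambda h}-1)^{-1}$ and $h^{-1}$. Define the *Wick-ordered correlation kernels* $\kappa_r^\lambda$ recursively by $\kappa_0^\lambda=1$ and

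$$
\omega\big(a^*(y_1)\cdots a^*(y_r)a(x_1)\cdots a(x_r)\big)
=\sum_\pi\Big(\prod_{(i,j)\in\pi}g_\lambda(x_i-y_j)\Big)\,\kappa^\lambda_{r-|\pi|}(\text{unpaired variables}), \tag{2}
$$

where $\pi$ runs over all partial matchings of the $x$'s with the $y$'s. Define $\kappa_r$ in the same way from $\nu$, $u(x)$ and $g$.

**Equilibrium theorem** [FKSS22, Theorem 1.7]. *If $v$ is continuous, even and of positive type, then for every $r$ the kernels $\kappa_r^\lambda$ and $\kappa_r$ are continuous, and $\kappa_r^\lambda\to\kappa_r$ uniformly as $\lambda\to0$.*

In [FKSS22], formula (2) is written in inverted form, and the kinetic energy is $-\Delta/2$. The latter difference is removed by rescaling.

We also use four standard facts.

- Polynomials are dense in $L^q(\mu_0)$ for $q<\infty$ [Ja], hence also in $L^q(\nu)$.
- A polynomial $F$ of degree at most two satisfies $\|F\|_{L^q(\mu_0)}\le Cq\|F\|_{L^2(\mu_0)}$ for $q\ge2$ [Ja].
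- The Green function satisfies $|g(y)|\le C/|y|$ for $y\in[-\pi,\pi]^d$, $d\le3$.
- The Lieb–Thirring trace inequality [Ar] gives $\|X\Gamma^{1/2J}\|_{2J}^{2J}\le\omega((X^*X)^J)$ for bounded $X$.

For operators, $\|\cdot\|_q$ denotes the Schatten norm.

## 2. A vanishing lemma

Let $\mathcal L_0$ and $\mathcal L_1$ be the derivations on $\mathcal P$ that commute with complex conjugation and satisfy

$$
\mathcal L_0u_p=-\mathrm ih_pu_p,\qquad
\mathcal L_1u_p=-\mathrm i\sum_k\hat v(k)\rho_ku_{p+k}.
$$

They take values in $\bigcap_{q<\infty}L^q$. Put $\mathcal L=\mathcal L_0+\mathcal L_1$. The free evolution $(T_tF)(u)=F(e^{-\mathrm ith}u)$ is generated by $\mathcal L_0$.

By (1), the chain rule and invariance of $\nu$,

$$
F\circ S_t-F=\int_0^t(\mathcal LF)\circ S_s\,ds\quad\text{in }L^2,\qquad F\in\mathcal P. \tag{3}
$$

Thus $t\mapsto F\circ S_t$ is continuous in $L^2$ for $F\in\mathcal P$, and by density for all $F\in L^2$. By (3) again, it is $C^1$ for $F\in\mathcal P$.

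**Lemma 2.** *Let $(D_t)_{|t|\le T}$ be seminorms on $L^2$ such that $t\mapsto D_t(F)$ is continuous for each $F$. Assume the following, with a fixed constant $C$.*

*(D1) $D_t(\bar F)=D_t(F)\le C\|F\|_{L^2}$.*

*(D2) For $F,G\in L^4$ and $M\ge1$, with $R=|F|+|G|$,*
$$
D_t(FG)\le CM\big(D_t(F)+D_t(G)\big)+C\|R^2\mathbf 1_{R>M}\|_{L^2}.
$$

*(D3) For $F\in\mathcal P$,*
$$
D_t(F)\le\Big|\int_0^tD_s(\mathcal L_1T_{t-s}F)\,ds\Big|.
$$

*Then $D_t=0$ for all $|t|\le T$.*

*Proof.* We treat $t\ge0$; negative times are identical. For a trigonometric polynomial $f$ and $\ell\in\mathbb Z^d$, define

$$
\tilde f(p)=\int_{\mathbb T^d}f(y)e^{-\mathrm ip\cdot y}\,dy,\qquad
Z_\ell(f)=\sum_p\tilde f(p)\Big(\bar u_{p+\ell}u_p-\frac{\delta_{\ell0}}{h_p}\Big)\in\mathcal P .
$$

Let $\mathcal Z$ consist of all $Z_\ell(f)$ with $\int|f|\le1$, together with all $e^{\mathrm i\theta}u_p$. Put

$$
\delta(t)=\sup_{F\in\mathcal Z}D_t(F).
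$$

*Products.* The summands of $Z_\ell(f)$ are orthogonal in $L^2(\mu_0)$, so

$$
\|Z_\ell(f)\|^2_{L^2(\mu_0)}=\sum_p\frac{|\tilde f(p)|^2}{h_ph_{p+\ell}}\le\Big(\int|f|\Big)^2\sum_ph_p^{-2}.
$$

Hence $\delta$ is bounded. It is also measurable, being a supremum of continuous functions. If $f$ runs through the Fejér kernels, then $Z_k(f)\to\rho_k$ in $L^2$, so $D_t(\rho_k)\le\delta(t)$.

The $\rho_k$ and the elements of $\mathcal Z$ have $L^q$ norms at most $Cq$, and therefore uniformly exponential tails. By (D2), there is $c>0$ such that

$$
D_t(\rho_kF)\le C\big(M\delta(t)+e^{-cM}\big)\qquad(F\in\mathcal Z,\ k\in\mathbb Z^d,\ M\ge1).
$$

*Free evolution.* In $Z_\ell(f)$, the map $T_t$ multiplies $\tilde f(p)$ by $e^{\mathrm it(2p\cdot\ell+|\ell|^2)}$. This translates $f$ and multiplies it by a phase. Hence $T_t\mathcal Z=\mathcal Z$.

*Interaction.* We have

$$
\mathcal L_1(\bar u_{p+\ell}u_p)=\mathrm i\sum_k\hat v(k)\rho_k\big(\bar u_{p+\ell-k}u_p-\bar u_{p+\ell}u_{p+k}\big).
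$$

Put $f_k(y)=(1-e^{\mathrm ik\cdot y})f(y)$, so that $\tilde f_k(p)=\tilde f(p)-\tilde f(p-k)$. Summing against $\tilde f(p)$ gives

$$
\mathcal L_1Z_\ell(f)=\mathrm i\sum_k\hat v(k)\,\rho_k\,Z_{\ell-k}(f_k)
+\mathrm i(2\pi)^d\,\hat v(\ell)\,\rho_\ell\int f_\ell\,g . \tag{4}
$$

Here $\int|f_k|\le2\int|f|$. Since $|1-e^{\mathrm i\ell\cdot y}|\,|g(y)|\le C|\ell|$, we also have $|\int f_\ell\,g|\le C|\ell|\int|f|$. Using (V), (4) and the formula for $\mathcal L_1u_p$, we obtain

$$
D_s(\mathcal L_1F)\le C_1\big(M\delta(s)+e^{-cM}\big)\qquad(F\in\mathcal Z,\ M\ge1). \tag{5}
$$

*Gronwall.* Suppose $\delta=0$ on $[0,t_0]$; by (D3) this holds for $t_0=0$. Letting $M\to\infty$ shows that the left side of (5) vanishes for $s\le t_0$. For $t\ge t_0$, (D3) and (5) then give

$$
\delta(t)\le C_1\int_{t_0}^t\big(M\delta(s)+e^{-cM}\big)\,ds,
\qquad\text{hence}\qquad
\delta(t)\le e^{-cM+C_1M(t-t_0)} .
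$$

Letting $M\to\infty$, we find that $\delta=0$ up to time $t_0+c/(2C_1)$. By iteration, $\delta=0$ on $[0,T]$.

In particular $D_t(u_p)=D_t(\bar u_p)=0$, and $D_t(1)=0$ by (D3). By (D2) with $M\to\infty$, the polynomials annihilated by $D_t$ form an algebra. So $D_t$ vanishes on $\mathcal P$, and by density on $L^2$. ∎

## 3. Consequences of the equilibrium theorem

On each particle-number sector, $H$ is $\mathrm d\Gamma(h)$ plus a bounded nonnegative potential. Hence $H$ and $\mathcal N$ have a joint orthonormal eigenbasis, and $\mathcal N$ has finite moments of all orders in $\Gamma$. All matrix elements below refer to this basis. We denote the eigenvalues of $H$ by $E_i$, and those of $\Omega=\Gamma^{1/2}$ by $\Omega_i$.

### 3.1 Words

A *word* $w$ is a finite product of letters $a_p$, $a_p^*$, $B_k$. Its *symbol* $\sigma(w)$ is the product of the corresponding $u_p$, $\bar u_p$, $\rho_k$. The symbols of words of a given length are uniformly bounded in each $L^q$, $q<\infty$.

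**Lemma 3.** *As $\lambda\to0$, $\omega(w)\to\int\sigma(w)\,d\nu$, uniformly over words of any given length.*

*Proof.* Write $B_k=\int e^{\mathrm ik\cdot x}(a^*(x)a(x)-g_\lambda(0))\,dx$. Let $N(w)$ be obtained from $w$ by moving all creation operators to the left, ignoring commutators.

If $A$ is a letter, then $AN(w)-N(Aw)$ is the sum of the normally ordered terms in which $A$ is contracted with one letter of $w$. The possible contractions are

$$
a_pa_q^*\to\lambda\delta_{pq},\qquad
a_pB_k\to\lambda a_{p-k},\qquad
B_ka_q^*\to\lambda a^*_{q+k},\qquad
B_kB_l\to\lambda(B_{k+l}+\delta_{k+l,0}c_\lambda).
$$

By induction, $w-N(w)$ is a sum of boundedly many terms $N(w')$, with shorter words $w'$ and coefficients $O(\lambda+\lambda c_\lambda)=o(1)$. So it suffices to treat $N(w)$.

If $w$ has unequal numbers of creation and annihilation operators, both expectations vanish by gauge invariance. Otherwise insert (2). The constants $-g_\lambda(0)$ cancel exactly those matchings that pair the two fields of a single $B_k$. What remains is a finite sum of integrals, with one variable $x_i$ for each letter, of the form

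$$
\int(\text{plane waves})\,\Big(\prod g_\lambda(x_i-x_j)\Big)\,\kappa_r^\lambda(\cdots)\,dx .
$$

In each factor $i\ne j$, and each variable occurs in at most two factors $g_\lambda$.

The classical expectation is the same sum with $g$ and $\kappa_r$. To justify setting two arguments equal in these formulas, first replace $\rho_k$ by $Z_k(f)$, with $f$ a Fejér kernel, and regularize $B_k$ likewise. Then remove the regularization, using the continuity of $\kappa_r^\lambda,\kappa_r$ and the following bound.

The factors $g_\lambda$ form disjoint paths and cycles of length at least two. By Young's inequality, the $L^1$ norm of any product of this shape is at most a constant times the product of the $L^2$ norms of its factors. Now $g_\lambda\to g$ in $L^2(\mathbb T^d)$, by dominated convergence of the Fourier coefficients, and $\kappa_r^\lambda\to\kappa_r$ uniformly. So the integrals converge, uniformly in the plane waves. ∎

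### 3.2 A particle-number cutoff

Let $b=\lambda^{-\beta}$, where $\beta=2/3$ if $d=3$, and $\beta\in(0,1)$ is arbitrary if $d=2$. Then $c_\lambda=o(b)$. The projection $\chi=\mathbf 1_{\lambda\mathcal N\le b}$ commutes with $H$. We write $a_p^\#$ for $a_p$ or $a_p^*$.

> **(C)** Inserting factors $\chi$ anywhere in $a^\#_{p_1}(t_1)\cdots a^\#_{p_r}(t_r)\Omega$ changes it by $o(1)$ in $\|\cdot\|_2$, uniformly in the times.

Indeed, for small $\lambda$ the two products agree on the sectors with $\lambda\mathcal N\le b/2$. On the other sectors, $B_0\ge\lambda\mathcal N/2>b/4$. By Lemma 3, the squared error is at most

$$
C\omega\big((\lambda\mathcal N)^r\mathbf 1_{\lambda\mathcal N>b/2}\big)\le Cb^{-r}\omega(B_0^{2r})\to0 .
$$

### 3.3 Embedding the classical observables

From now on $\lambda$ runs through an arbitrary fixed sequence tending to $0$. Let $\mathcal K$ be the Banach space of bounded sequences $\psi=(\psi_\lambda)$ of Hilbert–Schmidt operators, modulo null sequences, with norm

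$$
\|\psi\|_{\mathcal K}=\limsup_{\lambda\to0}\|\psi_\lambda\|_2 .
$$

Uniformly bounded sequences of operators act on $\mathcal K$ from the left and from the right.

By Lemma 3, $\langle F^{\rm W}\Omega,G^{\rm W}\Omega\rangle\to\langle F,G\rangle_{L^2}$ for $F,G\in\mathcal P$. Thus $F\mapsto F^{\rm W}\Omega$ extends to a linear isometry

$$
\iota:L^2\to\mathcal K .
$$

We write $\psi\simeq F$ if the sequence $\psi$ represents $\iota F$. By density,

$$
\psi\simeq F,\quad\psi'\simeq G\quad\Longrightarrow\quad\langle\psi,\psi'\rangle\to\langle F,G\rangle_{L^2}. \tag{6}
$$

For a word $w$ and $G\in\mathcal P$, Lemma 3 gives $\|w\Omega-\iota G\|_{\mathcal K}=\|\sigma(w)-G\|_{L^2}$. Letting $G\to\sigma(w)$, we get

$$
w\Omega\simeq\sigma(w). \tag{7}
$$

By the uniformity in Lemma 3, (7) extends to absolutely summable combinations of words of bounded length.

Let $L$ be the self-adjoint operator on Hilbert–Schmidt operators given by $(L\psi)_{ij}=(E_i-E_j)\psi_{ij}$. Then $U_t=e^{\mathrm itL}$ is conjugation by $e^{\mathrm itH}$. It acts isometrically on $\mathcal K$ and commutes with taking adjoints. Moreover, $U_t\Omega=\Omega$ and $U_t(A\psi)=A(t)U_t\psi$.

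**Lemma 4.**

*(a) For $F\in\mathcal P$ we have $\mathrm iL(F^{\rm W}\Omega)\simeq\mathcal LF$. The curve $t\mapsto U_t\iota F$ is $C^1$ in $\mathcal K$, with derivative $U_t\iota\mathcal LF$. For every $G\in L^2$ and $\psi\simeq G$,*
$$
\lim_{\varepsilon\to0}\ \limsup_{\lambda\to0}\ \sup_{|s|\le\varepsilon}\|U_s\psi-\psi\|_2=0. \tag{8}
$$

*(b) $(\iota F)^*=\iota\bar F$ for all $F\in L^2$.*

*(c) For real $F\in\mathcal P$, let $X_F=\chi F^{\rm W}\chi$, a bounded self-adjoint operator. For all real $\phi\in C_0(\mathbb R)$ and $G\in L^2$,*
$$
\phi(X_F)\,\iota G=\iota\big(\phi(F)G\big)=(\iota G)\,\phi(X_F).
$$

*Proof.* (a) The commutation relations give

$$
[H,a_p]=-h_pa_p-\frac12\sum_k\hat v(k)\big(B_ka_{p+k}+a_{p+k}B_k\big). \tag{9}
$$

By (9), its adjoint and the Leibniz rule, $\mathrm i[H,F^{\rm W}]$ is an absolutely summable combination of words of bounded length. Their symbols add up to $\mathcal LF$. So (7) gives the first claim.

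In particular $\|L(F^{\rm W}\Omega)\|_2$ is bounded. This proves (8) for polynomials, and density proves it in general. Now apply (8) to $\psi=\mathrm iL(F^{\rm W}\Omega)$ in the identity

$$
U_t(F^{\rm W}\Omega)-F^{\rm W}\Omega=\int_0^tU_s\psi\,ds .
$$

This gives the derivative at $t=0$. The group law gives it for all $t$, and (8) gives its continuity.

(b) By density we may take $F\in\mathcal P$. The matrix elements of $F^{\rm W}\Omega-(\bar F^{\rm W}\Omega)^*$ are $F^{\rm W}_{ij}(\Omega_j-\Omega_i)$. Since

$$
|\Omega_j-\Omega_i|\le\tfrac\lambda2|E_i-E_j|(\Omega_i+\Omega_j),
$$

the Hilbert–Schmidt norm of this difference is at most $\frac\lambda2\big(\|L(F^{\rm W}\Omega)\|_2+\|L(\bar F^{\rm W}\Omega)\|_2\big)$. This tends to $0$ by (a).

(c) Let $z=\pm\mathrm i$. For $P\in\mathcal P$, (C) and (7) give $(X_F-z)P^{\rm W}\Omega\simeq(F-z)P$. Since $\|(X_F-z)^{-1}\|_{\rm op}\le1$, it follows that

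$$
(X_F-z)^{-1}\iota G=\iota\big((F-z)^{-1}G\big)
$$

for all $G\in(F-z)\mathcal P$. This subspace is dense in $L^2$: for bounded $G$, approximate $G/(F-z)$ by polynomials in $L^4$. So the identity holds for all $G\in L^2$.

The functions $(x\pm\mathrm i)^{-1}$ generate a dense subalgebra of $C_0(\mathbb R)$, which proves the first equality. The second follows by taking adjoints and using (b). ∎

For $M\ge1$, fix a real $\phi_M\in C_0(\mathbb R)$ with

$$
|\phi_M|\le M,\qquad |x-\phi_M(x)|\le|x|\,\mathbf 1_{|x|>M}. \tag{10}
$$

## 4. Convergence of the dynamics

**Proposition 5.** *For all $F\in L^2$ and $t\in\mathbb R$, we have $U_t\iota F=\iota(F\circ S_t)$.*

*Proof.* We apply Lemma 2, for arbitrary $T$, to

$$
D_t(F)=\|U_t\iota F-\iota(F\circ S_t)\|_{\mathcal K}.
$$

Continuity in $t$ follows from (8) and the remark after (3). Property (D1) follows from Lemma 4(b) and the isometry of all maps involved.

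*Proof of (D3).* For $F\in\mathcal P$, the polynomials $F_s=T_{t-s}F$ lie in a fixed finite-dimensional space and satisfy $\partial_sF_s=-\mathcal L_0F_s$. By Lemma 4(a) and (3),

$$
\frac d{ds}\big[U_s\iota F_s-\iota(F_s\circ S_s)\big]
=U_s\iota(\mathcal L_1F_s)-\iota\big((\mathcal L_1F_s)\circ S_s\big).
$$

The bracket vanishes at $s=0$. Integrating and taking norms gives (D3).

*Proof of (D2).* Write $\phi=\phi_M$. Let $F,G'\in\mathcal P$ be real, and let $F',G\in L^2$. Put $A=\phi(X_F)$ and $A'=\phi(X_{G'})$. By Lemma 4(c),

$$
U_t\iota\big(\phi(F)G\big)-\iota\big(F'\phi(G')\big)
=A(t)\big[U_t\iota G-\iota\phi(G')\big]+\big[U_t\iota\phi(F)-\iota F'\big]A' .
$$

The two middle terms cancel because both equal $A(t)\,\Omega\,A'$. Since $A$ and $A'$ have norm at most $M$,

$$
\big\|U_t\iota(\phi(F)G)-\iota(F'\phi(G'))\big\|_{\mathcal K}
\le M\|U_t\iota G-\iota\phi(G')\|_{\mathcal K}+M\|U_t\iota\phi(F)-\iota F'\|_{\mathcal K}. \tag{11}
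$$

This extends to all real $F,G'\in L^2$: approximate them almost everywhere by polynomials and use dominated convergence.

Now let $F,G\in L^4$ be real, and take $F'=F\circ S_t$ and $G'=G\circ S_t$. By (10) and invariance of $\nu$, removing any one of the four occurrences of $\phi$ in (11) costs at most $\|R^2\mathbf 1_{R>M}\|_{L^2}$. This proves (D2) for real functions. For complex functions, split into real and imaginary parts, noting that $D_t(\operatorname{Re}F)$ and $D_t(\operatorname{Im}F)$ are at most $D_t(F)$ by (D1).

Lemma 2 now gives $D_t=0$. ∎

**Proof of Theorem 1(i).** The left side equals $\langle U_s(F^{\rm W}\Omega),U_t(G^{\rm W}\Omega)\rangle$. Apply Proposition 5 and (6). ∎

## 5. Longer products

Part (ii) needs one more ingredient: a uniform bound on products of observables at different times.

**Lemma 6 (approximate Hölder inequality).** *Let $X_1,\dots,X_J$ be operators of norm at most $\Lambda$. For every integer $K\ge1$ and all times $t_j$,*

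$$
\|X_1(t_1)\cdots X_J(t_J)\Omega\|_2
\le C_J\prod_{j=1}^J\omega\big((X_j^*X_j)^J\big)^{1/2J}
+C_J\Lambda^{J-1}\sum_{j=1}^J\|(\lambda L)^K(X_j\Omega)\|_2 .
$$

*Proof.* The right side does not change when $X_j$ is replaced by $X_j(t_j)$. So we may take all $t_j=0$.

Fix $\zeta\in C_c^\infty(\mathbb R;[0,1])$ with $\zeta=1$ on $[-1,1]$. For $0\le\theta\le\frac12$, write $e^{\theta\xi}\zeta(\xi)=\int k_\theta(s)e^{\mathrm is\xi}ds$. Then $\int|k_\theta|\le C$. Define

$$
X^{[\theta]}=\int k_\theta(s)X(\lambda s)\,ds .
$$

Its matrix elements are $e^{\theta\xi}\zeta(\xi)X_{ij}$, where $\xi=\lambda(E_i-E_j)$. Consequently

$$
X^{[0]}\Gamma^\theta=\Gamma^\theta X^{[\theta]},\qquad
\|X^{[\theta]}\|_{\rm op}\le C\|X\|_{\rm op},\qquad
\|X^{[\theta]}\Gamma^{1/2J}\|_{2J}\le C\|X\Gamma^{1/2J}\|_{2J}.
$$

The first relation gives

$$
X_1^{[0]}\cdots X_J^{[0]}\,\Omega=\prod_{j=1}^J\Big(X_j^{[(j-1)/2J]}\,\Gamma^{1/2J}\Big).
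$$

By Hölder's inequality for Schatten norms and the Lieb–Thirring inequality, the norm of this is bounded by the first term in the lemma.

Telescoping, and moving $\Omega$ to the left by the same relation, we get

$$
\big(X_1\cdots X_J-X_1^{[0]}\cdots X_J^{[0]}\big)\Omega
=\sum_{j=1}^JX_1\cdots X_{j-1}\,\big[(X_j-X_j^{[0]})\Omega\big]\,X_{j+1}^{[1/2]}\cdots X_J^{[1/2]} .
$$

Since $|1-\zeta(\xi)|\le|\xi|^K$, the bracket has Hilbert–Schmidt norm at most $\|(\lambda L)^K(X_j\Omega)\|_2$. Bound the other factors in operator norm. ∎

In three dimensions we need the following estimate, which is proved in Section 6.

**Lemma 7.** *Let $d=3$, $v\in C^\infty$ and $b=\lambda^{-2/3}$. For every $p$, every $K\ge11$ and small $\lambda$,*
$$
\|L^K(\chi a_p^\#\chi\Omega)\|_2\le C_{K,p}\,b^{K+1/2}.
$$

**Proof of Theorem 1(ii).**

*Step 1: a uniform bound.* We claim that for all $J$ and all $F_1,\dots,F_J\in\mathcal P$,

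$$
\limsup_{\lambda\to0}\ \sup_{t_1,\dots,t_J}\|F_1^{\rm W}(t_1)\cdots F_J^{\rm W}(t_J)\Omega\|_2<\infty. \tag{12}
$$

Expand the polynomials into monomials, allowing repeated times, and use (C). It then suffices to treat products of operators $X_j=\chi a^\#_{p_j}\chi$, whose number we again call $J$.

Apply Lemma 6 with $\Lambda=\sqrt b$. Its first term is bounded by (C) and Lemma 3. The second term is bounded as follows.

- If $d=2$, take $K=1$ and $\beta=1/(2J)$. By Lemma 4(a), $\|L(X_j\Omega)\|_2\le\|L(a_{p_j}^\#\Omega)\|_2\le C$. So the term is $O(\lambda b^{(J-1)/2})=o(1)$.
- If $d=3$, take $K=\max(J,11)$. By Lemma 7 the term is $O(\lambda^Kb^{K+J/2})=O(\lambda^{(K-J)/3})=O(1)$.

This proves (12).

*Step 2: the limit.* Let $t_j^\lambda\to t_j$. We show by induction on $J$ that

$$
F_1^{\rm W}(t_1^\lambda)\cdots F_J^{\rm W}(t_J^\lambda)\Omega\simeq\prod_{j=1}^JF_j\circ S_{t_j}. \tag{13}
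$$

The case $J=0$ is $\Omega\simeq1$. For the induction step we may assume, by linearity, that $F_1$ is real. The left side of (13) equals $U_{t_1^\lambda}(F_1^{\rm W}\psi)$, where by the induction hypothesis

$$
\psi=F_2^{\rm W}(t_2^\lambda-t_1^\lambda)\cdots F_J^{\rm W}(t_J^\lambda-t_1^\lambda)\Omega\ \simeq\ G:=\prod_{j\ge2}F_j\circ S_{t_j-t_1}.
$$

Let $X=X_{F_1}$. By (C) and (12), $F_1^{\rm W}\psi=X\psi+o(1)$ and $\|X^2\psi\|_2\le C$. Since $|x-\phi_M(x)|\le x^2/M$, Lemma 4(c) gives

$$
\big\|F_1^{\rm W}\psi-\iota(\phi_M(F_1)G)\big\|_{\mathcal K}
=\|X\psi-\phi_M(X)\psi\|_{\mathcal K}\le C/M .
$$

Letting $M\to\infty$ yields $F_1^{\rm W}\psi\simeq F_1G$. By (8) we may replace $U_{t_1^\lambda}$ by $U_{t_1}$. Proposition 5 then gives (13).

By (6), taking the inner product of (13) with $\Omega$ gives the limit in (ii) along the times $t_j^\lambda$. The limit is continuous in the times, because $t\mapsto F_j\circ S_t$ is continuous in $L^2$ and bounded in every $L^q$ with $q<\infty$. The sequence $\lambda\to0$ and the convergent sequences of times were arbitrary, so the convergence is locally uniform. ∎

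## 6. Proof of Lemma 7

*Step 1: momentum decay.* Put $n_q=\|a_q\chi\Omega\|_2$, so that $n_q\le\sqrt b$. Since $a_{q+k}B_k=B_ka_{q+k}+\lambda a_q$, identity (9) gives

$$
\big(L+h_q+\tfrac\lambda2v(0)\big)(a_q\chi\Omega)=-\sum_k\hat v(k)\,B_k\chi\;a_{q+k}\chi\Omega .
$$

Here $v(0)\ge0$ and $\|B_k\chi\|_{\rm op}\le2b$. Split the matrix elements $(a_q\chi)_{ij}\Omega_j$ into two classes.

- If $E_i-E_j\le-h_q/2$, then $\Omega_j\le e^{-\lambda h_q/4}\Omega_i$. These elements contribute at most $e^{-\lambda h_q/4}\|\Omega a_q\chi\|_2\le\sqrt b\,e^{-\lambda h_q/4}$ to $n_q$.
- On the remaining elements, $L+h_q+\frac\lambda2v(0)\ge h_q/2$.

Therefore

$$
n_q\le\sqrt b\,e^{-\lambda h_q/4}+\frac{4b}{h_q}\sum_k\hat v(k)\,n_{q+k}.
$$

Let $N_r=\sup_q(\lambda h_q)^rn_q$, and multiply this inequality by $(\lambda h_q)^{r+1}$. Using $\lambda b\le1$, $h_q\le C(1+|k|^2)h_{q+k}$ and the smoothness of $v$, we get $N_{r+1}\le C_r(\sqrt b+N_r)$. So $N_r\le C_r\sqrt b$ for all $r$. For $K\ge11$ it follows that

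$$
\omega\big(\chi\,\mathrm d\Gamma(h^K)\big)=\frac1\lambda\sum_qh_q^Kn_q^2
\le\frac{N_0N_{K+2}}{\lambda^{K+3}}\sum_qh_q^{-2}
\le C_K\lambda^{-K-11/3}\le C_Kb^{2K}. \tag{14}
$$

*Step 2: the iterated commutators.* Fix $n\ge1$ with $\lambda n\le b$. Up to a constant independent of $n$, the $n$-particle Hamiltonian is

$$
H_n=\sum_{j=1}^nh_{x_j}+V+n\tau,\qquad
V=\lambda\sum_{i<j}v(x_i-x_j),\qquad
\tau=\tfrac\lambda2v(0)-c_\lambda\hat v(0).
$$

We let it act on all of $L^2(\mathbb T^{3n})$. It commutes with the symmetrization $P_{\rm s}$, and its eigenfunctions are smooth.

Put $I\Psi=e_p\otimes\Psi$. Between the sectors $n$ and $n-1$ we have $a_p=\sqrt{\lambda n}\,I^*$ and $a_p^*=\sqrt{\lambda n}\,P_{\rm s}I$. Moreover,

$$
IH_{n-1}=(H_n-Y)I,\qquad Y=h_p+\tau+\lambda\sum_{j\ge2}v(x_1-x_j).
$$

Hence the $K$-fold commutators of $H$ with $a_p$ and with $a_p^*$ are $\sqrt{\lambda n}\,I^*Q_K$ and $\sqrt{\lambda n}\,P_{\rm s}Q_K'I$, where

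$$
Q_0=Q_0'=1,\qquad Q_{r+1}=[H_n,Q_r]-YQ_r,\qquad Q'_{r+1}=[H_n,Q_r']+Q_r'Y. \tag{15}
$$

For a function $f=\sum_{\mathbf k}\hat f(\mathbf k)e^{\mathrm i\mathbf k\cdot\mathbf x}$ and a differential operator $Q=\sum_\alpha f_\alpha\partial^\alpha$ on $\mathbb T^{3n}$, define

$$
|f|_s=\sum_{\mathbf k\in\mathbb Z^{3n}}(1+\|\mathbf k\|_{\ell^1})^s|\hat f(\mathbf k)|,\qquad
|Q|_s=\sum_\alpha b^{|\alpha|}|f_\alpha|_s .
$$

The norm on functions is submultiplicative, and $\sum_{l=1}^{3n}|\partial_lf|_s\le|f|_{s+1}$. The function $Y$, its derivatives, and the derivatives of $V$ of positive order each contain at most $n$ pair terms. So their norms $|\cdot|_s$ are $O(b)$, uniformly in $n$.

Now use

$$
[-\Delta,f\partial^\alpha]=-(\Delta f)\partial^\alpha-2\sum_l(\partial_lf)\,\partial_l\partial^\alpha ,
$$

and the Leibniz rule for $[V,f\partial^\alpha]$ and $f\partial^\alpha Y$. They show that each step of (15) raises the order by at most one, and that

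$$
|Q_{r+1}|_s\le C_{r,s}\,b\,|Q_r|_{s+2},
$$

with constants independent of $n$ and $\lambda$. The same holds for $Q_r'$. Thus $Q_K$ and $Q_K'$ have order at most $K$, and $|Q_K|_0+|Q_K'|_0\le C_Kb^K$.

*Step 3: conclusion.* For $|\alpha|\le K$ and $\mathbf q=(q_1,\dots,q_n)\in(\mathbb Z^3)^n$,

$$
b^{2K-2|\alpha|}|\mathbf q^\alpha|^2\le\max\big(b,|q_1|,\dots,|q_n|\big)^{2K}\le b^{2K}+\sum_jh_{q_j}^K .
$$

By Plancherel's theorem, for $Q=Q_K$ or $Q_K'$ and smooth $\Psi$,

$$
\|Q\Psi\|^2\le C_K\Big\langle\Psi,\Big(b^{2K}+\sum_jh_{x_j}^K\Big)\Psi\Big\rangle .
$$

For $a_p$, apply this to the eigenvectors of $H$ in sector $n$. For $a_p^*$, apply it to the images under $I$ of those in sector $n-1$. Sum with the Gibbs weights over all $n$ with $\lambda n\le b$, and use (14):

$$
\|L^K(\chi a_p^\#\chi\Omega)\|_2^2
\le C_{K,p}\,b\,\Big(b^{2K}+\omega\big(\chi\,\mathrm d\Gamma(h^K)\big)\Big)\le C_{K,p}\,b^{2K+1}.
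$$

This proves Lemma 7 and completes the proof of Theorem 1. ∎

## 7. A by-product: uniqueness for the Liouville equation

The following statement contains [NZZ, Theorem 2.2]. It was not used above. Here $\mathcal L$ acts on smooth functions of finitely many modes by the chain rule.

**Corollary 8.** *Assume (V), and let $S_t$ be a Hartree flow. Let $(\sigma_t)_{|t|\le T}$ be a weakly continuous curve of measures with $0\le\sigma_t\le C\nu$. Suppose that*
$$
\int F\,d\sigma_t-\int F\,d\sigma_0=\int_0^t\!\!\int\mathcal LF\,d\sigma_s\,ds
$$
*for $F=1$ and for all $C_c^\infty$ functions $F$ of finitely many modes. Then $\sigma_t=(S_t)_\#\sigma_0$.*

*Proof.* We use the superposition principle in $\mathbb R^\infty$ [AT, Theorem 7.1]. It applies to a weakly continuous curve of probability measures solving a continuity equation whose vector field has every coordinate in $L^1(d\sigma_t\,dt)$. It represents the curve as the marginals of a measure $\eta$ on coordinatewise absolutely continuous integral curves $\gamma$.

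Here the total mass is constant, and the integrability follows from $\sigma_t\le C\nu$. So such an $\eta$ exists. Define

$$
D_t(F)=\|F(\gamma_t)-F(S_t\gamma_0)\|_{L^2(\eta)} .
$$

The laws of $\gamma_t$ and $S_t\gamma_0$ are at most $C\nu$. This gives (D1) and, by path continuity and density, continuity in $t$. The pointwise product rule gives (D2), after splitting according to whether $R\le M$ at both points. Both paths solve (1) with the same initial value, so the chain rule gives (D3).

By Lemma 2, $\gamma_t=S_t\gamma_0$ for $\eta$-almost every $\gamma$. ∎
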